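\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\optpeb}[1]{\Pi_{OPT}\left(#1\right)}
\newcommand{\FL}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\CL}[1]{\left\lceil #1\right\rceil}

\begin{document}

\title{Optimal Pebbling and Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it pebbling move} on a graph trades two pebbles at a vertex for one pebble
at an adjacent vertex.  The {\it optimal pebbling number} $\optpeb{G}$ is the
least size of a distribution of pebbles from which any specified vertex of $G$
can be reached by such moves.

We prove that $\optpeb{G}\le\frac72\cdot\frac n{k+1}$ when $G$ is a connected
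$n$-vertex graph with minimum degree $k$ and diameter at least 3.  The bound
remains valid when $\frac n{k+1}$ is replaced with the fractional domination
number.  For each $k\ge2$, we also construct graphs with minimum degree $k$,
arbitrarily large diameter, and $\optpeb{G}\ge(3-O(k^{-1/2}))\frac n{k+1}$.
The best constants known before were $15/4$ and $8/3$, respectively.
\end{abstract}

\section{Introduction}

Graph pebbling concerns moving a resource that is partly used up in transit.
A {\it distribution} $D$ gives each vertex $v$ of a graph $G$ a nonnegative
integer number $D(v)$ of pebbles; the total is $|D|$.  A {\it pebbling move}
removes two pebbles from a vertex and places one on a neighbor.  A vertex is
{\it $m$-reachable} under $D$ if some sequence of moves (perhaps empty) leaves
at least $m$ pebbles on it, and {\it reachable} means $1$-reachable.  When all
vertices are reachable, $D$ is {\it solvable}.  The {\it optimal pebbling
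number} $\optpeb{G}$, introduced by Pachter, Snevily, and Voxman~\cite{psv}, is
the least size of a solvable distribution.

We use three standard tools.  First, reachability is additive: a vertex that is
$i$-reachable under $D$ and $j$-reachable under $E$ is $(i+j)$-reachable under
$D+E$.  Second, the {\it No-Cycle Lemma} (see \cite{moews,milans}) implies that
$m$ pebbles can be brought to an $m$-reachable vertex without using any edge in
both directions.  Third, when sets of vertices are {\it collapsed} to single
vertices that inherit their pebbles and neighbors, the image of an
$m$-reachable vertex is $m$-reachable~\cite{bccmw,chkp}.

Let $G$ be a connected $n$-vertex graph with minimum degree $k$.  Bunde,
Chambers, Cranston, Milans, and West~\cite{bccmw} studied how large the ratio
$\optpeb{G}\frac{k+1}n$ can be.  They presented Czygrinow's proof that it is at
most 4, and they constructed graphs of large diameter where it approaches $2.4$
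as $k$ grows.  Czygrinow, Hurlbert, Katona, and Papp~\cite{chkp} showed that
the ratio can approach 4 for graphs of diameter 2.  For diameter at least 3
they proved the upper bound $15/4$, and they constructed graphs of arbitrarily
large diameter where the ratio approaches $8/3$.

In this paper, we improve both of these bounds.  For diameter at least 3, we
prove that $\optpeb{G}\le\frac72\cdot\frac n{k+1}$.  More generally,
$\optpeb{G}\le\frac72\gamma_f(G)$, where the {\it fractional domination number}
$\gamma_f(G)$ is the least total weight of a nonnegative vertex weighting in
which every closed neighborhood has weight at least 1.

As in \cite{chkp}, we build a distribution in stages and compare the cost of
each stage with the progress made.  In \cite{chkp}, progress is measured by the
vertices whose whole closed neighborhood is reachable.  We give partial credit
also for vertices that are merely reachable.  We then show that the only
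obstacles to cheap progress are certain small dense sets, called {\it pockets},
and that these can be handled before anything else.

For the lower bound, we construct graphs with minimum degree $k$, arbitrarily
large diameter, and $\optpeb{G}>3n/(k+3\sqrt k+4)$.  They use the dense blocks
of \cite{chkp}, placed at the leaves of a tree rather than along a path.  We do
not determine the best constant, which thus lies between $3$ and $7/2$.  We do
show that 3 is correct for graphs assembled from sufficiently dense blocks, and
we ask whether it is correct in general.

Sections~\ref{afford} and~\ref{upper} contain the upper bound, and
Section~\ref{lower} contains the construction.  Our graphs are finite and
simple.  We write $N[v]$ for the closed neighborhood of $v$.  For
$S\subseteq V(G)$, let $N[S]=\bigcup_{v\in S}N[v]$ and $\partial S=N[S]-S$.
The {\it components} of $S$ are the vertex sets of the components of the
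induced subgraph $G[S]$.

\section{Affordable Distributions}\label{afford}

In this section and the next, fix a graph $G$ and a nonnegative weighting $\mu$
of $V(G)$ with $\mu(N[v])\ge1$ for all $v$, where $\mu(S)=\sum_{v\in S}\mu(v)$.
The main example gives each vertex weight $\frac1{k+1}$.  We often use that
\begin{equation}\label{three}
\mu(X\cup Y)+\mu(Y\cup X')\ge\mu(X)+\mu(Y)+\mu(X')
\qquad\mbox{when }X\cap X'=\emptyset.
\end{equation}

Let $U(D)$ be the set of vertices that are not reachable under $D$, and let
\[
\Psi(D)=\mu(U(D))+3\mu(N[U(D)]).
\]
The coefficient of $\mu(y)$ in $\Psi(D)$ is the {\it value} of $y$.  It is 4 on
$U(D)$, is 3 on $\partial U(D)$, and is 0 elsewhere.  Every $2$-reachable
vertex has value 0, and adding pebbles never increases a value.  The {\it gain}
from adding a distribution $E$ to $D$ is $\Psi(D)-\Psi(D+E)$.  We say that $E$
is {\it affordable} for $D$ if $|E|>0$ and the gain is at least $\frac87|E|$.
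The empty distribution has $\Psi=4\mu(V(G))$, so our goal is to obtain a
solvable distribution by affordable additions.

A {\it pile} is a set of four pebbles on one vertex.  It can send a pebble to
any vertex within distance 2, and it is affordable when it gains at least
$32/7$.  Given a vertex set $Z$ and $x\in Z$, let
\[
Z_x=N[x]\cap Z,\qquad B_x=N[x]-Z,\qquad A_x=\bigcup_{y\in Z_x}B_y,\qquad
C_x=Z\cap N[Z_x\cup A_x].
\]
We denote the weights of these sets by $z_x$, $b_x$, $a_x$, and $c_x$.  Always
$z_x+b_x\ge1$.  If $y\in Z_x$, then $Z_y\subseteq C_x$ and $B_y\subseteq A_x$.

Suppose that $Z$ is a component of $U(D)$, so every vertex of $\partial Z$ is
reachable under $D$.  Adding a pile at $x$ makes the vertices of $Z_x\cup A_x$
$2$-reachable and hence makes those of $C_x$ reachable.  The gain is therefore
at least $g_x$, where
\[
g_x=3z_x+c_x+3a_x.
\]
An {\it escape} in $Z$ is a path $v_0v_1v_2v_3$ in $G[Z]$ such that
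$v_3\notin C_{v_0}$.  Equivalently, $N[v_3]$ is disjoint from
$Z_{v_0}\cup A_{v_0}$, which contains $N[v_0]\cup B_{v_1}$.

\begin{lemma}[{\rm Escape Lemma}]\label{escape}
If $Z$ has an escape, then $g_x\ge32/7$ for some $x\in Z$.
\end{lemma}
\begin{proof}
We abbreviate the subscript $v_i$ to $i$.  An escape $v_0v_1v_2v_3$
{\it extends} if $Z_3\not\subseteq C_1$; in that case $v_1v_2v_3v_4$ is an
escape for some $v_4$.

{\em Case 1: Every escape extends}.
Since $G$ is finite, there is a cyclic list $v_1,\dots,v_p$ in which any four
consecutive terms form an escape.  By repeating the list, we may assume that
$p\ge5$.  Fix a vertex $y$, let $I=\{i\colon y\in N[v_i]\}$, and let $J$ be the
set of indices outside $I$ that are cyclically adjacent to an index in $I$.

No two elements of $I$ differ by 3 modulo $p$.  Hence the runs of consecutive
indices in $I$ have length at most 3, and an element of $J$ borders two runs
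only when both have length 1.  Divide each element of $J$ equally among the
runs it borders.  A run of length 1 receives at least 1 and a longer run
receives 2, so $|J|\ge\frac23|I|$.

The coefficient of $\mu(y)$ in $\sum g_i$ is at least $4|I|+|J|$ if $y\in Z$
and at least $3|I|+3|J|$ otherwise.  Both are at least $\frac{14}3|I|$.  Thus
$\sum g_i\ge\frac{14}3\sum\mu(N[v_i])\ge\frac{14}3p>\frac{32}7p$.

\medskip
In the remaining cases, let $v_0v_1v_2v_3$ be an escape that does not extend.
Now $c_1\ge z_0+z_3$.  Also $B_3$ is disjoint from $B_0\cup B_1$, so
$a_2\ge b_1+b_3$.

{\em Case 2: $Z_0\subseteq C_2$}.
Here $c_2\ge z_0+z_3$ and $c_3\ge z_3$.  Applying (\ref{three}) to
$B_0,B_2,B_3$ yields $a_1+a_3\ge b_0+b_2+b_3$.  Therefore,
\[
g_1+g_2+g_3\ge(2z_0+3z_1+3z_2+6z_3)+(3b_0+3b_1+3b_2+6b_3)\ge14,
\]
and one of the three terms is at least $14/3$.

{\em Case 3: There is a vertex $v_{-1}$ in $Z_0-C_2$}.
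Here $N[v_{-1}]$ is disjoint from $Z_2\cup B_1\cup B_2$.  Let
$b'=\mu(B_1\cup B_2)$.  By (\ref{three}),
\[
c_0+c_2\ge z_{-1}+z_1+z_2\qquad\mbox{and}\qquad a_{-1}+a_1\ge b_{-1}+b_0+b'.
\]
In addition, $c_{-1}\ge z_{-1}$, $a_0\ge b_{-1}+b_1$, and $a_1\ge b'$.  Hence
\[
2a_{-1}+a_0+3a_1+a_2\ge 3b_{-1}+2b_0+2b_1+3b'+b_3.
\]
Since $9b'\ge4b_1+4b_2$, we obtain
\begin{align*}
2g_{-1}+g_0+3g_1+g_2&\ge(9z_{-1}+6z_0+10z_1+4z_2+3z_3)\\
&\qquad+(9b_{-1}+6b_0+10b_1+4b_2+3b_3)\ge32.
\end{align*}
The coefficients on the left sum to 7.
\end{proof}

We next describe what remains when nothing is affordable.  A {\it pocket} is a
nonempty vertex set $Z$ with the following properties, none of which depends on
a distribution.
\begin{itemize}
\item[(P1)] $G[Z]$ is connected and has diameter at most 2.
\item[(P2)] $4\mu(Z)+3\mu(\partial Z)<32/7$.
\item[(P3)] For each $x\in Z$, some $x'\in Z$ satisfies
$B_x\cap B_{x'}=\emptyset$.
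\item[(P4)] For each $w\in\partial Z$, some $x\in Z$ satisfies
$N[x]\cap N[w]=\emptyset$.
\end{itemize}

\begin{lemma}[{\rm Pocket Lemma}]\label{pocket}
If no distribution is affordable for $D$, then every component of $U(D)$ is a
pocket.
\end{lemma}
\begin{proof}
Let $Z$ be any component of $U(D)$.  For $x\in Z$, let
$Y_x=\bigcup_{y\in Z_x}Z_y$.  By Lemma~\ref{escape}, $Z$ has no escape, so
$Z\cap N[Y_x]\subseteq C_x$.  A pile at $x$ thus gives value 0 to all of
$Y_x\cup A_x$, and hence
\begin{equation}\label{closed}
4\mu(Y_x)+3a_x<32/7\qquad\mbox{for }x\in Z.
\end{equation}

{\em Step 1: {\rm(P3)} holds, and $b_x<2/7$ for $x\in Z$}.
Adding two pebbles at $x$ makes every vertex of $B_x$ $2$-reachable.  If $B_x$
meets $B_{x'}$ for all $x'\in Y_x$, then all of $Y_x$ becomes reachable.  The
gain is then at least $4z_x+3b_x$, which exceeds $16/7$.  Hence there exist
$y\in Z_x$ and $x'\in Z_y$ with $B_x\cap B_{x'}=\emptyset$.  Applying
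(\ref{closed}) at $y$ yields
\[
32/7>z_x+3z_{x'}+3(b_x+b_{x'})\ge4+2b_x.
\]

{\em Step 2: {\rm(P1)} holds}.
Otherwise, let $v_0v_1v_2v_3$ be a path joining vertices at distance 3 in
$G[Z]$, and abbreviate subscripts as before.  By (\ref{three}),
$\mu(Y_0)+\mu(Y_2)\ge z_0+z_1+z_3$.  Summing (\ref{closed}) at $v_0$ and $v_2$
gives the contradiction
\[
64/7>4(z_0+z_1+z_3)+3b_0+3b_3\ge12-b_0-4b_1-b_3>72/7.
\]

Thus $Y_x=Z$ for all $x\in Z$.  Let $s=1-\mu(Z)$.  For $x\in Z$, we have
$b_x\ge s$, and (\ref{closed}) becomes $a_x<\frac4{21}+\frac43s$.

{\em Step 3: $s<8/49$}.
We may assume that $s>0$.  Choose $x,y,x'$ as in Step 1.  By (\ref{three}) and
the symmetry between $x$ and $x'$, we may assume that
$\mu(B_x\cup B_y)\ge\frac32s$.  Add two pebbles at $y$ and one at $x$.  Each of
$x$ and $y$ is $2$-reachable using only these pebbles, so every vertex of
$B_x\cup B_y$ becomes $2$-reachable.  If this set meets $B_w$ for all $w\in Z$,
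then the gain is at least $4(1-s)+\frac92s$, which exceeds $24/7$.  Hence some
$B_w$ is disjoint from $B_x\cup B_y$.

The sets $Z_x,Z_y,Z_w$ each have weight more than $5/7$, and $\mu(Z)<1$, so
they have a common vertex $v$.  Now $\frac52s\le a_v<\frac4{21}+\frac43s$,
which yields $s<8/49$.

{\em Step 4: No other component $Z'$ of $U(D)$ has a neighbor in $\partial Z$}.
Suppose that $w\in\partial Z$ is adjacent to $x\in Z$ and $x'\in Z'$.  By
symmetry, we may assume that $\mu(Z')\ge\mu(Z)$.  Add three pebbles at each of
$x$ and $x'$.  One pebble can be brought to $w$ using $D$ and another from
$x'$, so $x$ becomes $4$-reachable; similarly, so does $x'$.  By Step 2, all of
$Z\cup Z'\cup B_x$ now has value 0.  The gain is at least $8(1-s)+3s$, which
exceeds $48/7$ by Step 3.  This is a contradiction.

{\em Step 5: {\rm(P2)} and {\rm(P4)} hold}.
By Step 4, making all of $Z$ reachable gains at least
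$4\mu(Z)+3\mu(\partial Z)$.  A pile in $Z$ does this, which proves (P2).  If
(P4) fails at $w$, then three pebbles at $w$ also do it, since they make $w$
$4$-reachable.  For $x\in Z$, they gain at least $4z_x+3b_x\ge4-b_x>24/7$, a
contradiction.
\end{proof}

\section{Upper Bound in Terms of Minimum Degree}\label{upper}

A pocket is too light to pay for a pile by itself.  We put the pile next to an
outside vertex $u$ and collect the rest of the payment from $N[u]$.  The next
lemma provides the estimates for this.

\begin{lemma}\label{estimates}
Let $Z$ be a pocket, and let $q\in Z$.
\begin{itemize}
\item[\rm(a)] If $w\notin Z$, then $\mu(N[w]\cap N[q])<5/21$.
\item[\rm(b)] If $u\in B_q$ and $S=Z\cup A_q\cup N[u]$, then
\[
\mu(S)+3z_q+2b_q>\frac{32}7\qquad\mbox{and}\qquad
\mu(S)+3z_q+2b_q+2\mu(Z-Z_q)>\frac{32}7+\frac5{21}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $s=1-\mu(Z)$ and $\beta=\mu(\partial Z)$; note that $s$ may be negative.
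By (P2), $\beta<\frac4{21}+\frac43s$.  Every $x\in Z$ has $b_x\ge s$, so (P3)
gives $b_x\le\beta-s$.  It follows that $s<2/7$, and then that $b_x<2/7$ and
$z_x>5/7$.

We claim that $a_q\ge3s$.  We may assume that $s>0$.  Given $w\in\partial Z$,
choose $x$ by (P4).  We have
$\mu(N[w]\cap Z)\le1-s-z_x\le b_x-s\le\beta-2s<\frac4{21}$.  Counting the edges
from $Z_q$ to $A_q$ with weights yields
\[
\frac57s\le\sum_{y\in Z_q}\mu(y)b_y
=\sum_{w\in A_q}\mu(w)\mu(N[w]\cap Z_q)\le\frac4{21}a_q,
\]
which proves the claim.  Since $a_q\le\beta$, we conclude that $s<1/7$.  Hence
$\beta-s<5/21$ and $\beta<8/21$.

(a) If $w\notin\partial Z$, then $N[w]\cap N[q]\subseteq B_q$.  If
$w\in\partial Z$, then $N[w]\cap N[q]\subseteq N[Z]-N[x]$, where $x$ is given
by (P4).  In both cases the weight is at most $\beta-s$.

(b) Choose $x\in Z$ with $N[x]\cap N[u]=\emptyset$.  Since
$N[x]-S\subseteq\partial Z-A_q$, we have $\mu(S)\ge2-\beta+a_q$.  The first sum
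is thus at least $5-\beta+a_q-b_q$, which exceeds $97/21$.  The second equals
$\mu(S)+z_q+2b_q+2-2s$, which is at least
\[
5-\beta+a_q-s>\frac{101}{21}+a_q-\frac73s\ge\frac{101}{21}.
\]
Since $32/7=96/21$, both bounds follow.
\end{proof}

We must act before a pocket becomes a component of the unreachable set, since
afterward $N[u]$ may have no value left.  Treating one pocket may isolate
others, so we treat them in batches.

\begin{lemma}[{\rm Batch Lemma}]\label{batch}
If $U(D)$ contains a pocket, but no component of $U(D)$ is a pocket, then there
is a distribution $E$ affordable for $D$ such that no component of $U(D+E)$ is
a pocket.
\end{lemma}
\begin{proof}
Let $U=U(D)$.  By hypothesis, $\partial P\cap U\ne\emptyset$ for every pocket
$P$ contained in $U$.  Call such a pocket {\it pendant} if $\partial P\cap U$
lies in a pocket that is contained in $U-P$.

{\it Choosing the piles.}
Let $P_1$ be a pocket in $U$, chosen to be pendant if possible.  Choose an edge
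$q_1u_1$ with $q_1\in P_1$ and $u_1\in U-P_1$.  Let $D_0=D$.  Once $q_i$ is
chosen, form $D_i$ from $D_{i-1}$ by adding a pile at $q_i$.  For $i\ge2$, if
some component of $U(D_{i-1})$ is a pocket, then let $P_i$ be such a component,
and choose an edge $q_iu_i$ with $q_i\in P_i$ and $u_i\in U-(P_i\cup P_1)$.

We check that this edge exists.  The first pile makes all of $P_1\cup\{u_1\}$
reachable, so this set is disjoint from $P_i$.  If the edge does not exist,
then $\partial P_i\cap U\subseteq P_1$, and $P_i$ is pendant.  Hence $P_1$ was
chosen pendant, and $\partial P_1\cap U$ lies in a pocket $P'$ contained in
$U-P_1$.  Some edge joins $P_i$ and $P_1$, so $P'$ has a vertex in $P_i$.  It
also contains $u_1$, which is not in $P_i$.  Since $G[P']$ is connected, $P'$
meets $\partial P_i\cap U$.  This contradicts $P'\cap P_1=\emptyset$.

Each pile makes a new vertex reachable, so the process ends with some $D_m$
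such that no component of $U(D_m)$ is a pocket.  It remains to show that
$\Psi(D)-\Psi(D_m)\ge\frac{32}7m$.

{\it Assigning charges.}
Let $K_i=N[q_i]$, and let $S_i$ be the set $S$ in Lemma~\ref{estimates} for
$(Z,q,u)=(P_i,q_i,u_i)$.  Thus $S_i\subseteq N[P_i]\cup N[u_i]\subseteq N[U]$.
By itself, pile $i$ can bring one pebble to any vertex of $S_i$ or two to any
vertex of $K_i$.  We note three facts.
\begin{itemize}
\item[(i)] If $j<i$, then $K_j\cap N[P_i]=\emptyset$, since
$P_i\subseteq U(D_{i-1})$.
\item[(ii)] If $2\le j<i$, then $P_j\cap N[P_i]=\emptyset$, since $P_j$ is a
component of $U(D_{j-1})$ and $P_i\subseteq U(D_{j-1})-P_j$.  With the choice
of $u_i$, this yields $u_i\notin P_j$ for all $j<i$.
\item[(iii)] The set $N[u_i]$ meets at most one of $K_1,\dots,K_{i-1}$.
Otherwise, $u_i$ is $2$-reachable under $D_{i-1}$, and hence $q_i$ is
reachable.
\end{itemize}

Let pile $i$ charge 1 to each vertex of $S_i-\bigcup_{j<i}K_j$.  Let it charge
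an extra 3 to each vertex of $K_i\cap P_i$ and an extra 2 to each vertex of
$K_i-P_i$.  If $i\ge2$, let it also charge an extra 2 to each vertex of
$P_i-K_i$.  By (i), no pile charges a vertex in an earlier set $K_j$.

By (i)--(iii) and Lemma~\ref{estimates}(a), the part of $S_i$ in
$\bigcup_{j<i}K_j$ has weight less than $5/21$; it is empty when $i=1$.  By
Lemma~\ref{estimates}(b), the charges made by each pile, weighted by $\mu$,
therefore total more than $32/7$.  It suffices to show that the total charge to
each vertex $y$ is at most the decrease in its value from $D$ to $D_m$.

Suppose that $y$ is charged, so $y\in N[U]$.  Let $e=0$ if $y\in U$, and
otherwise let $e=1$.  Under $D$, the vertex $y$ is $e$-reachable and has value
$4-e$.

{\em Case 1: $y\in P_i-K_i$ for some $i\ge2$}.
Since $P_i$ is a component of $U(D_{i-1})$, no earlier pile charges $y$, and
pile $i$ reduces its value from 4 to 0.  Pile $i$ charges 3.  If a later pile
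$j$ charges $y$, then by (ii) the charge is 1 and $y\in N[u_j]$.  In that case
$u_j\in\partial P_i$, so $u_j$ is reachable under $D_{i-1}$.  Suppose that
piles $j$ and $l$ both charge $y$, where $i<j<l$.  Piles $i$ and $j$ can put
two pebbles on $y$ and thus one on $u_l$, and $D_{i-1}$ can put another on
$u_l$.  Now $q_l$ is reachable under $D_{l-1}$, a contradiction.  Hence the
total charge is at most 4.

{\em Case 2: Case 1 does not apply, and $y\in K_i$ for some $i$}.
The final value of $y$ is 0, and no later pile charges $y$.  Suppose that $t$
earlier piles charge $y$.  Each charges 1, and $y$ is $(t+e)$-reachable under
$D_{i-1}$.  If $y\in P_i$, then $t+e=0$, and the total charge is 4.  Otherwise,
$t+e\le1$ because $q_i\in U(D_{i-1})$, and the total charge $3+t$ is at most
$4-e$.

{\em Case 3: Neither case above applies}.
Every charge to $y$ equals 1.  Suppose that $t$ piles charge $y$, the last
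being pile $i$.  Under $D_{i-1}$, the vertex $y$ is $(t-1+e)$-reachable.  It is
not $4$-reachable, since it is within distance 2 of $q_i$.  Hence $t\le4-e$.
If $t+e\ge2$, then the final value of $y$ is 0, which suffices.  Otherwise
$(t,e)=(1,0)$, and the value falls from 4 to at most 3.
\end{proof}

\begin{theorem}\label{main}
If $G$ is a connected graph with diameter at least 3, then
$\optpeb{G}\le\frac72\gamma_f(G)$.
\end{theorem}
\begin{proof}
Choose $\mu$ with $\mu(V(G))=\gamma_f(G)$.  Starting from the empty
distribution, we make affordable additions while ensuring that no component of
$U(D)$ is a pocket.  This holds initially, since the only component is $V(G)$,
which violates (P1).

Suppose that $U(D)\ne\emptyset$.  If $U(D)$ contains a pocket, then
Lemma~\ref{batch} provides the next addition.  Otherwise, Lemma~\ref{pocket}
provides an affordable $E$, and $U(D+E)$ contains no pocket because it lies in
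$U(D)$.  Each addition reduces $\Psi$ by at least $8/7$, so the process ends
with a solvable distribution $D$.  Summing the gains yields
$\frac87|D|\le4\gamma_f(G)$.
\end{proof}

\begin{corollary}\label{mindeg}
If $G$ is a connected $n$-vertex graph with minimum degree $k$ and diameter at
least 3, then $\optpeb{G}\le\frac72\cdot\frac n{k+1}$.
\end{corollary}
\begin{proof}
Giving each vertex weight $\frac1{k+1}$ shows that
$\gamma_f(G)\le\frac n{k+1}$.
\end{proof}

A single pile suffices when the diameter is at most 2, so every connected graph
satisfies $\optpeb{G}\le\max\{4,\frac72\cdot\frac n{k+1}\}$.  The examples of
diameter 2 in \cite{chkp} show that the first term cannot be dropped.

\section{Graphs with Large Optimal Pebbling Number}\label{lower}

Our graphs will collapse to trees, so we begin with a lower bound for those
trees.  Form $T_m$ from a list of $m$ vertices, called {\it hubs}, by joining
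consecutive hubs with paths of length 3, called {\it links}, and attaching to
each hub three paths of length 2, called {\it legs}.

\begin{lemma}\label{tree}
If every leaf of $T_m$ is $4$-reachable under $D$, then $|D|\ge12m$.
\end{lemma}
\begin{proof}
For an edge $xy$, let $F(x,y)$ be the largest number of pebbles that can be
delivered to $y$ using only the component of $T_m-xy$ containing $x$.  Let
$R(y)$ be the largest $j$ such that $y$ is $j$-reachable.  By the No-Cycle
Lemma, only moves toward the target are needed, so
\[
R(y)=D(y)+\sum_{xy\in E(T_m)}F(x,y)\qquad\mbox{and}\qquad
F(x,y)=\FL{\frac{R(x)-F(y,x)}2}.
\]

For a hub $h$, let $W(h)$ be the number of pebbles on $h$ and its legs, and let
$I(h)$ be the sum of $F(x,h)$ over the neighbors $x$ of $h$ on links.  Writing
$R=R(h)$, we claim that
\begin{equation}\label{hub}
W(h)+I(h)\ge12+\FL{R/4}.
\end{equation}
Consider a leg with $p$ pebbles on its leaf and $q$ on its middle vertex.  It
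can deliver $c$ pebbles to $h$, where $c=\FL{(q+\FL{p/2})/2}$.  Let $d=p+q-c$.
Since the leaf is $4$-reachable, $p+\frac q2+\frac{R-c}4\ge4$.  That is,
\begin{equation}\label{leg}
R\ge16-4p-2q+c=16-4d+2q-3c.
\end{equation}
If $R\le3$, then (\ref{leg}) forces $p+q\ge4$ on each leg, and (\ref{hub})
holds.

Suppose that $R\ge4$, and now consider the leg at $h$ with least $d$.  The left
side of (\ref{hub}) equals $R$ plus the three values of $d$, so it suffices to
show that $R-\FL{R/4}\ge12-3d$.  This is immediate for $d\ge3$.  If $d\le2$,
then $p\le2$, since $d\ge\frac34p$.  Hence $c\le\CL{q/2}$, so $2q-3c\ge-1$, and
(\ref{leg}) yields $R\ge15-4d$.  The function $R-\FL{R/4}$ is nondecreasing and
equals $12-3d$ at $15-4d$.  This proves (\ref{hub}).

Next consider a link $h,x,x',h'$.  Let $i=\FL{R(h)/4}$ and $i'=\FL{R(h')/4}$.
We have $F(h,x)\le2i+1$, so $F(x,x')\le\FL{(2i+1+D(x))/2}\le i+D(x)$.  Thus
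$F(x',h')\le(i+D(x)+D(x'))/2$.  Adding the symmetric inequality yields
\[
F(x',h')+F(x,h)\le D(x)+D(x')+(i+i')/2.
\]
Each hub lies on at most two links.  Therefore, $\sum_hI(h)$ is at most
$\sum_h\FL{R(h)/4}$ plus the number of pebbles on internal vertices of links.
Summing (\ref{hub}) over the hubs completes the proof.
\end{proof}

For $t\ge3$, let $L_t$ be the graph on $\{1,\dots,t\}^2$ in which two pairs are
adjacent when they differ in both coordinates.  These are the blocks used in
\cite{chkp}.  The graph $L_t$ is $(t-1)^2$-regular and has diameter 2.  Also
$\optpeb{L_t}=4$.  Indeed, with three pebbles, all moves start from one vertex
or from two adjacent vertices $(i,j)$ and $(i',j')$ that hold all the pebbles.
One vertex has at least four nonneighbors, and in the second case $(i,j')$ is
not reachable.

\begin{theorem}\label{construction}
For $k\ge2$ and $m\ge1$, there is a connected graph $G$ with minimum degree
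$k$, diameter more than $3m$, and fewer than $4m(k+3\sqrt k+4)$ vertices such
that $\optpeb{G}=12m$.
\end{theorem}
\begin{proof}
Let $t=\lceil\sqrt k\rceil+1$.  Replace each hub of $T_m$ with a copy of
$K_{k-1}$ whose vertices are all adjacent to the former neighbors of the hub.
Identify each leaf of $T_m$ with one vertex in its own copy of $L_t$.  In the
resulting graph $G$, the vertices that had degree 2 in $T_m$ have degree $k$,
and all others have degree at least $k$.  The diameter is at least that of
$T_m$, which is $3m+1$.  There are $m(k+4+3t^2)-2$ vertices, and $t<\sqrt k+2$
gives the stated bound.

{\it Upper Bound.}
Put a pile on each former leaf.  These piles reach the copies of $L_t$.  They
also make each vertex in each copy of $K_{k-1}$ $3$-reachable, and every
remaining vertex has a neighbor in such a clique.

{\it Lower Bound.}
Let $D$ be solvable on $G$.  Consider a copy of $L_t$ holding $p$ pebbles, and
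let $j$ be the largest number of pebbles that the rest of $G$ can deliver
across the cut-edge attaching it.  By the No-Cycle Lemma, adding $j$ pebbles at
the vertex of attachment yields a solvable distribution on this copy, so
$p+j\ge4$.  Now collapse each copy of $L_t$ and each clique that replaced a
hub.  We obtain a distribution of size $|D|$ on $T_m$ under which every leaf is
$4$-reachable.  By Lemma~\ref{tree}, $|D|\ge12m$.
\end{proof}

\begin{corollary}\label{range}
For $k\ge2$, let $f^*(k)$ be the limit superior, as $n\to\infty$, of the
maximum of $\optpeb{G}\frac{k+1}n$ over connected $n$-vertex graphs with
minimum degree $k$.  Then
\[
\frac{3(k+1)}{k+3\sqrt k+4}\le f^*(k)\le\frac72.
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{construction} and Corollary~\ref{mindeg}.  Graphs of
diameter at most 2 do not affect the limit, since they need at most four
pebbles.
\end{proof}

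Finally, we show that no other arrangement of such dense blocks does better.
Call a nonempty vertex set $Q$ {\it dense} if any four of its vertices, not
necessarily distinct, lie in $N[z]$ for some $z\in Q$.  Every vertex of a dense
set is reachable as soon as one of them is $4$-reachable.

\begin{proposition}\label{blocks}
If the vertex set of a connected graph $G$ has a partition into $r$ dense sets,
where $r\ge2$, then $\optpeb{G}\le3r$.
\end{proposition}
\begin{proof}
Collapsing the parts yields a connected graph, which has a spanning forest
whose components are stars with at least one edge.  It suffices to handle a
star with $j$ edges using at most $3j+3$ pebbles.  Let $Q$ be its central part,
and let $w_1x_1,\dots,w_jx_j$ be edges of $G$ joining $Q$ to its other parts,
with $w_i\in Q$.

If $j=1$, then three pebbles on each of $w_1$ and $x_1$ make both
$4$-reachable.  If $j\in\{2,3\}$, then put a pile on each $x_i$.  Given
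$v\in Q$, some $z$ has $v,w_1,w_2\in N[z]$, and $z$ is $2$-reachable.

For $j\ge4$, choose $z\in Q$ with $w_1,\dots,w_4\in N[z]$.  If $j=4$, then put
three pebbles on $z$, and for each $i$ add one on $w_i$ and two on $x_i$.  Any
three of the four indices can supply three more pebbles to $z$.  The six
pebbles then on $z$ make the remaining $x_i$ $4$-reachable.  If $j\ge5$, then
put 16 pebbles on $z$ and two on each of $x_5,\dots,x_j$, which are within
distance 3 of $z$.  Every $x_i$ is $4$-reachable, and $2j+8\le3j+3$.
\end{proof}

When each part has at least $k+1$ vertices, Proposition~\ref{blocks} yields
$\optpeb{G}\le\frac{3n}{k+1}$.  For $k\ge10$, the graph in
Theorem~\ref{construction} splits into $4m$ such parts: the copies of $L_t$,
and the cliques together with their neighbors.  Thus 3 is the best constant for
this class of graphs.  We have not been able to prove the same bound without
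the partition.

\begin{question}
Does every connected $n$-vertex graph $G$ with minimum degree $k$ and diameter
at least 3 satisfy $\optpeb{G}\le\frac{3n}{k+1}$?  By
Theorem~\ref{construction}, the constant would be best possible even for
arbitrarily large diameter.
\end{question}

\end{document}
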